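# An elementary proof that embeddings of $C_0(K)$ into $C_0(L,X)$ bound the cardinality of $K$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K,L$ be locally compact Hausdorff spaces and let $X$ be a Banach space containing no copy of $c_0$. If $C_0(K)$ embeds isomorphically into $C_0(L,X)$, then $K$ is finite or $|K|\le |L|$. The main step in the known proofs is to find atoms of representing measures. We replace this step by compactness and one application of the triangle inequality. No measures or adjoints appear, and no further hypothesis on $X$ is needed. The same estimate shows that $K$ is scattered whenever $L$ is.

## 1. Introduction

We write $C_0(L,X)$ for the space of continuous $X$-valued functions on $L$ vanishing at infinity, with the supremum norm. Scalars may be real or complex.

**Theorem A.** *Let $K,L$ be locally compact Hausdorff spaces and let $X$ be a Banach space containing no copy of $c_0$. If $C_0(K)$ embeds isomorphically into $C_0(L,X)$, then there is a finite-to-one map $K\to L$. In particular, either $K$ is finite or $|K|\le|L|$.*

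The map is not claimed to be continuous.

**Theorem B.** *Under the same hypotheses, if $L$ is scattered, then so is $K$.*

### Previous results and proofs

Cengiz [4] proved that $|K|=|L|$ when $C_0(K)$ and $C_0(L)$ are isomorphic. Candido and Galego [3] gave a vector-valued version. In the later proofs below, $T$ denotes the embedding. Their main step is to show that each $x\in K$ is an atom of a measure representing $f\mapsto x^*(Tf(y))$, for some $y\in L$ and $x^*\in X^*$.

* Candido's 2013 preprint [2] proves the cardinality conclusion of Theorem A when $X$ is also assumed to be separable or to have a dual with the Radon–Nikodým property. It then deduces Theorem B. The atoms are found by adapting an argument of Plebanek, using Singer's representation theorem, weak\* densities of vector measures and Lusin's theorem. Finite $L$ is treated separately, by a theorem of Samuel.

* Galego and Rincón-Villamizar [5] removed the additional assumption on $X$; see also the account in [10, Introduction]. They combine the classical characterization of spaces without $c_0$ with Plebanek's scalar theorem on atoms [8, Theorem 3.3]. This is the simplest earlier route that I know. Plebanek's theorem is proved using the Riesz and Hahn–Banach theorems, an almost-everywhere estimate of Jarosz, lower semicontinuity of the variation, Lusin's theorem and a subnet argument.

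* Rondoš and Spurný [10] treat isomorphisms between certain subspaces. They replace Plebanek's theorem by a maximum principle for affine functions of the first Borel class.

### What is new

The conclusions of Theorems A and B are known, and the finite-to-one map is implicit in the earlier arguments. The contribution is the proof. Lemma 1 and the first step of Section 3 replace all of the measure theory. They apply directly to vector-valued functions on locally compact spaces, so there is no reduction to the scalar or compact case and no separate argument for finite $L$. They also reprove Plebanek's theorem with its constant (Section 5).

Several ingredients have precedents. Intersecting compact sets on which images of peak functions are large is familiar from Holsztyński's theorem on isometries [7]. Sums of nested bump functions are used by Gordon [6] and his successors; see [9, Lemma 2.2]. There one needs a fixed chain of functions, most of whose images are small at each point of $L$. The new step is to keep a *family* of functions at each level of the chain and to let the choice from each family depend on the point of $L$. Changing all the choices at once changes the sum by at most $1$ in norm, however long the chain is. Lemma 2 is standard (compare [2, Proposition 2.1] and [9, Lemma 2.1]), and we include its proof.

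Apart from basic topology, we use only the following textbook theorem. It, or a variant, is also how the earlier proofs use the hypothesis on $X$.

**Bessaga–Pełczyński theorem** [1]. *If $X$ contains no copy of $c_0$, then every weakly unconditionally Cauchy series in $X$ converges. In particular, if $v_n\in X$ and the sums $\sum_{n\le N}a_nv_n$ are bounded uniformly over all $N$ and all scalars $|a_n|\le1$, then $\|v_n\|\to0$.*

## 2. Two lemmas

Let $T:C_0(K)\to C_0(L,X)$ be the embedding, rescaled so that
$$
\|f\|\le\|Tf\|\le M\|f\|\qquad(f\in C_0(K)).
$$
For a nonempty set $F\subseteq C_0(K)$ put
$$
Z(F)=\{y\in L:\ \|Tf(y)\|\ge\tfrac12\ \text{ for all }f\in F\}.
$$
This set is compact, since each $Tf$ is continuous and vanishes at infinity.

For an open set $U\subseteq K$ and $x\in U$, let $B(x,U)$ be the set of $[0,1]$-valued functions in $C_0(K)$ that vanish outside $U$ and equal $1$ on a neighbourhood of $x$. It is nonempty by Urysohn's lemma. We write $\mathbf 1_U$ for the indicator function of $U$.

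**Lemma 1.** *Let $U_1\supseteq U_2\supseteq\cdots$ be nonempty subsets of $K$, and let $F_1,F_2,\dots$ be nonempty subsets of $C_0(K)$ such that*
$$
\mathbf 1_{U_{n+1}}\le f\le \mathbf 1_{U_n}\qquad\text{for all }f\in F_n. \tag{1}
$$
*Then $Z(F_n)\neq\emptyset$ for some $n$.*

*Proof.* Suppose that every $Z(F_n)$ is empty. Fix an integer $N>2M$, choose any $g_n\in F_n$, and put $g=g_1+\dots+g_N$. Since $g=N$ on $U_{N+1}$, we have $\|Tg\|\ge N$.

Let $y\in L$. For each $n$ choose $f_n\in F_n$ with $\|Tf_n(y)\|<\frac12$. By (1),
$$
|g_n-f_n|\le \mathbf 1_{U_n\setminus U_{n+1}}.
$$
The sets $U_n\setminus U_{n+1}$ are pairwise disjoint, so $\|g-\sum_{n\le N}f_n\|\le1$. Hence
$$
\|Tg(y)\|\le M+\sum_{n\le N}\|Tf_n(y)\|\le M+\frac N2 .
$$
The function $g$ does not depend on $y$, so $\|Tg\|\le M+N/2<N$. This is a contradiction. ∎

The next lemma is the only place where we use that $X$ contains no copy of $c_0$.

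**Lemma 2.** *Let $A\subseteq K$ be infinite, and let $U_x$ be an open neighbourhood of $x$ for each $x\in A$. Then there are $x_n\in A$ and $f_n\in B(x_n,U_{x_n})$ such that $\|Tf_n(y)\|\to0$ for every $y\in L$.*

*Proof.* We first find points $x_n\in A$ with pairwise disjoint open neighbourhoods $V_n$. Suppose $W$ is open and $A\cap W$ is infinite; initially $W=K$. Take two points of $A\cap W$, and open neighbourhoods of them inside $W$ with disjoint closures. For at least one of these neighbourhoods $V$, the set $A\cap(W\setminus\overline V)$ is infinite. Keep this neighbourhood and its point, and repeat with $W\setminus\overline V$ in place of $W$.

Now choose $f_n\in B(x_n,V_n\cap U_{x_n})$. Since the $V_n$ are disjoint, for every $y\in L$ and all scalars $|a_n|\le 1$ we have
$$
\Big\|\sum_{n\le N}a_nTf_n(y)\Big\|\le M\Big\|\sum_{n\le N}a_nf_n\Big\|\le M .
$$
The Bessaga–Pełczyński theorem gives $\|Tf_n(y)\|\to0$. ∎

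## 3. Proof of Theorem A

*Step 1. Every $x\in K$ has an open neighbourhood $U_x$ with $Z(B(x,U_x))\ne\emptyset$.*

Suppose this fails for $x$, and let $U$ be any open neighbourhood of $x$. The compact sets $Z(\{f\})$, $f\in B(x,U)$, have empty intersection. So $Z(F)=\emptyset$ for some nonempty finite $F\subseteq B(x,U)$. Since $F$ is finite, its members all equal $1$ on a common open neighbourhood $U'\subseteq U$ of $x$. Thus $\mathbf 1_{U'}\le f\le\mathbf 1_U$ for all $f\in F$.

Start with $U_1=K$ and repeat, taking $U_{n+1}=U_n'$. We obtain families $F_n$ that satisfy (1) and have $Z(F_n)=\emptyset$ for all $n$. This contradicts Lemma 1.

*Step 2. Choose $\varphi(x)\in Z(B(x,U_x))$ for each $x\in K$. Then $\varphi:K\to L$ is finite-to-one.*

Let $y\in L$ and $A=\varphi^{-1}(y)$. Then $\|Tf(y)\|\ge\frac12$ for every $x\in A$ and every $f\in B(x,U_x)$. By Lemma 2, $A$ is finite.

Finally, if $K$ is infinite, then Step 2 shows that $L$ is infinite and $|K|\le\aleph_0\cdot|L|=|L|$. ∎

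## 4. Proof of Theorem B

In [2], Theorem B is deduced from the cardinality theorem by a map onto $[0,1]$ and a separable reduction. It also follows directly from our two lemmas. The idea of lowering the Cantor–Bendixson height with a bump function appears, for example, in [9], which obtains finer quantitative results.

Recall that the *height* of a compact scattered space $Z$ is the least ordinal $\beta$ for which the derived set $Z^{(\beta)}$ is empty. If $Z\ne\emptyset$, compactness shows that the height is a successor $\alpha+1$ and that $Z^{(\alpha)}$ is finite.

Suppose that $L$ is scattered and that $K$ has a nonempty subset $P$ without isolated points. Every open set that meets $P$ then meets it in an infinite set.

Fix an open set $U$ meeting $P$. Call a pair $(F,V)$ *admissible* if $V$ is an open set meeting $P$, the set $F\subseteq C_0(K)$ is nonempty, and $\mathbf 1_V\le f\le\mathbf 1_U$ for all $f\in F$. Such pairs exist by Urysohn's lemma. Choose one for which $Z(F)$ has the least possible height. We claim that $Z(F)=\emptyset$.

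Otherwise, let $\alpha+1$ be this height and let $D=Z(F)^{(\alpha)}$, a finite set. Apply Lemma 2 with $A=V\cap P$ and all $U_x=V$. It gives $x\in V\cap P$ and $f\in B(x,V)$ with $\|Tf(y)\|<\frac12$ for all $y\in D$. Let $V'\subseteq V$ be an open neighbourhood of $x$ on which $f=1$. Then $(F\cup\{f\},V')$ is admissible, and $Z'=Z(F\cup\{f\})$ is contained in $Z(F)\setminus D$. Hence
$$
(Z')^{(\alpha)}\subseteq Z'\cap D=\emptyset .
$$
This contradicts minimality and proves the claim.

Start with $U_1=K$. Apply the claim to $U=U_n$ and call the resulting pair $(F_n,U_{n+1})$. These families satisfy (1) and have $Z(F_n)=\emptyset$ for all $n$, contradicting Lemma 1. ∎

## 5. Remark: Plebanek's theorem

The threshold $\frac12$ in the definition of $Z(F)$ can be replaced by any $\theta\in(0,1)$: in Lemma 1, take $N>M/(1-\theta)$.

Let $X$ be the scalar field, and let $\nu_y$ be the Radon measure representing $f\mapsto Tf(y)$. Given $x\in K$, Step 1 provides $U_x$ and $y$ such that, for every open $W$ with $x\in W\subseteq U_x$ and every $f\in B(x,W)$,
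$$
\theta\le|Tf(y)|\le|\nu_y(\{x\})|+|\nu_y|(W\setminus\{x\}).
$$
By regularity, $|\nu_y(\{x\})|\ge\theta$. Letting $\theta\to1$ and undoing the rescaling, we obtain
$$
\sup_{y\in L}|\nu_y(\{x\})|\ge\frac1{\|T^{-1}\|}\qquad(x\in K)
$$
for every isomorphic embedding $T:C_0(K)\to C_0(L)$. For compact spaces and $\|T\|=1$, this is [8, Theorem 3.3].
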